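# A short proof of the existence of $p$-harmonic multiple-valued maps into Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouafia, De Pauw and Goblet solved the Dirichlet problem for the $p$-energy of $Q$-valued maps from a Euclidean ball into $\ell_2$, for Lipschitz boundary data. We give a short proof that assumes only textbook facts about single-valued Sobolev functions. It includes the differentiability and trace results needed to state the problem, and it covers all Sobolev boundary data.

## 1. Introduction

### The theorem

Fix integers $m,Q\ge1$ and an exponent $1<p<\infty$. Let $U$ be the open unit ball of $\mathbb R^m$, and let $H=\ell_2$ with orthonormal basis $(e_k)$. Let $\mathcal Q$ be the space of unordered $Q$-tuples $v=[\![y_1,\dots,y_Q]\!]$ of points of $H$, with
$$
\mathcal G(v,v')=\min_{\sigma\in S_Q}\Big(\sum_i|y_i-y'_{\sigma(i)}|^2\Big)^{1/2},
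\qquad |v|=\mathcal G(v,[\![0,\dots,0]\!]).
$$
As a quotient of $H^Q$ by a finite group of isometries, $\mathcal Q$ is complete and separable. The measurable maps $f$ with $|f|\in L^p$ form the spaces $L^p(U;\mathcal Q)$ and $L^p(\partial U;\mathcal Q)$, in which we identify maps that agree a.e. By the usual Riesz–Fischer argument, these spaces are complete for $d_p(f,f')=\|\mathcal G(f,f')\|_p$.

We use the notions of energy, Sobolev map and trace from [BDG].

**Energy.** A map $f:U\to\mathcal Q$ is *approximately differentiable* at $x$ if there are affine maps $A_i:\mathbb R^m\to H$ such that
$$
\operatorname*{ap\,lim}_{z\to x}\frac{\mathcal G\big(f(z),[\![A_1(z),\dots,A_Q(z)]\!]\big)}{|z-x|}=0 .
$$
The $A_i$ are unique up to order. Indeed, let $(A_i')$ be another choice. For each $\eta>0$, the sets $\{z:\max_i|A_i(z)-A'_{\sigma(i)}(z)|\le\eta|z-x|\}$, $\sigma\in S_Q$, have a union of density one at $x$. But the upper density of such a set tends to $0$ with $\eta$ unless $A_i=A'_{\sigma(i)}$ for all $i$. Using Hilbert–Schmidt norms, put
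$$
|Df|(x)=\Big(\sum_i|\nabla A_i|^2\Big)^{1/2},\qquad E(f)=\int_U|Df|^p .
$$

**Sobolev class.** A map $f\in L^p(U;\mathcal Q)$ belongs to $W=W^1_p(U;\mathcal Q)$ if there are Lipschitz maps $f_j:\mathbb R^m\to\mathcal Q$ with $d_p(f_j,f)\to0$ and $\sup_jE(f_j)<\infty$. We call such a sequence *admissible* for $f$.

**Trace.** The trace $\mathcal Tf$ is the limit of $f_j|_{\partial U}$ in $L^p(\partial U;\mathcal Q)$ along any admissible sequence. This is the trace of [BDG, Theorem 4.7.3], since that trace is restriction on Lipschitz maps and is continuous along admissible sequences.

We prove below that $E$ and $\mathcal T$ are well defined on $W$.

> **Theorem.** Let $g:\partial U\to\mathcal Q$ be Lipschitz or, more generally, the trace of a map in $W$. Then the class $\{f\in W:\mathcal Tf=g\}$ is nonempty, and $E$ attains a finite minimum on it.

### Previous results

For finite-dimensional targets and $p=2$, the theorem is due to Almgren [Al]. De Lellis and Spadaro [DS] simplified his proof and also gave an intrinsic one.

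For $\ell_2$ and Lipschitz $g$, it is the main result of Bouafia, De Pauw and Goblet [BDG, Theorem 4.9.2]. Theirs is the only complete proof of this statement that I know. It uses:

- Lipschitz extension and Rademacher theorems for $Q$-valued maps;
- the Almgren–White bi-Lipschitz embedding and a retraction onto its image;
- a Sobolev extension operator, a $Q$-valued Poincaré inequality and two Lusin approximation theorems, which serve to identify $E$ with its relaxation;
- a second embedding, a Fréchet–Kolmogorov theorem and a projection onto a compact convex set.

Guo and Wenger [GW] later solved the Dirichlet problem with Sobolev data in every complete metric space that is 1-complemented in an ultra-completion. They use a generalized Rellich theorem built on Gromov compactness. They minimize the Reshetnyak and Korevaar–Schoen energies, neither of which is a multiple of $E$ when $m\ge2$ and $p\ne2$ (see the formulas in [LS]). Even for $p=2$, deducing the theorem from their result requires a differentiability theorem and a Lipschitz approximation theorem, such as the one obtained from [Go] and [HS].

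### What is new

We give a short proof that invokes none of those results, and we remove the Lipschitz hypothesis on $g$ made in [BDG]. There are three simplifications.

1. Countably many explicit Lipschitz maps $\mathcal Q\to H$ recover every point of every tuple. They produce ordinary Sobolev branches of a Sobolev map, so differentiability follows directly from the single-valued case.
2. Sorting coordinates in a single basis is not injective, but it preserves $|Df|$, by locality of weak gradients. This gives lower semicontinuity without any embedding or relaxation.
3. The class $W$ is characterized by a bound on difference quotients. By Fatou's lemma, this bound survives pointwise *weak* limits. No compactness theorem in $L^p(U;\mathcal Q)$ is needed.

Several ingredients have antecedents. Sorted coordinates are Almgren's, and their local isometry property is due to White (see [BDG, §3.3]). Testing with scalar Lipschitz functions goes back to Ambrosio [Am] and Reshetnyak [Re]. It is applied to traces in [DS] and to difference quotients in [LS]. Countable decompositions of Lipschitz $Q$-valued maps appear in [Me], and pointwise weak limits appear in [GW]. Lemma 3 is a form of the cone and skeleton construction in [Go, DS, BDW], here without induction on $Q$.

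## 2. Tools

### Classical facts

Let $V$ be a separable Hilbert space, and let $U_h=\{x\in U:x+h\in U\}$. We use Rellich's theorem, that $W^{1,p}(U)$ embeds compactly in $L^p(U)$, and the following standard facts. See [EG], and [HNVW, Chapter 2] for vector-valued functions.

**(S1)** If $u\in L^p(U;V)$ and $\|u(\cdot+h)-u\|_{L^p(U_h)}\le M|h|$ for all $h$, then $u\in W^{1,p}(U;V)$ and $\|\nabla u\|_p\le mM$. (The partial derivatives are weak limits of difference quotients.)

**(S2)** If $u\in W^{1,p}(U;V)$ and $h\in\mathbb R^m$, then $u(x+h)-u(x)=\int_0^1\nabla u(x+th)h\,dt$ for a.e. $x\in U_h$.

**(S3)** A map $u\in W^{1,p}(U;V)$ has approximate differential $\nabla u(x)$ at a.e. $x$. In particular, two Sobolev maps have the same gradient a.e. on the set where they agree.

The usual proof of (S3) does not depend on $\dim V$. By (S2) and Fubini's theorem, for a.e. $x$ and small $r$,
$$
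\frac1{r^m}\int_{B_r}\frac{|u(x+h)-u(x)-\nabla u(x)h|}{|h|}\,dh
\le\sup_{0<s\le r}\frac1{s^m}\int_{B_s}|\nabla u(x+h)-\nabla u(x)|\,dh .
$$
The right side tends to $0$ with $r$ at Lebesgue points of $\nabla u$.

**(S4)** For real-valued $u\in W^{1,p}(U)$, the divergence theorem applied to $|u|^px$ gives
$$
\Big|\,\|\operatorname{tr}u\|_{L^p(\partial U)}^p-m\|u\|_p^p\,\Big|\le p\,\|u\|_p^{p-1}\|\nabla u\|_p .
$$
Consider a sequence whose gradients are bounded in $L^p$. If it tends to $0$ in $L^p(U)$, this inequality shows that its traces tend to $0$ in $L^p(\partial U)$. If its traces are bounded in $L^p(\partial U)$, it shows that the sequence is bounded in $L^p(U)$.

### Test functions

For $v=[\![y_1,\dots,y_Q]\!]$, let $s_{k1}(v)\le\dots\le s_{kQ}(v)$ be the numbers $\langle y_1,e_k\rangle,\dots,\langle y_Q,e_k\rangle$ in increasing order. By the rearrangement inequality, sorting two vectors of $\mathbb R^Q$ does not increase their Euclidean distance. Summing squares over $k$ shows that
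$$
\xi=(s_{ki})_{k,i}:\mathcal Q\to\ell_2(\mathbb N\times\{1,\dots,Q\})
$$
is 1-Lipschitz.

Let $P_nv$ be obtained by projecting each point of $v$ orthogonally onto $\operatorname{span}(e_1,\dots,e_n)$. Let $\mathcal F$ consist of all the $s_{ki}$ and all the functions $v\mapsto\mathcal G(P_nv,w)$, where $n\ge1$ and $w$ runs through a countable dense subset of $\mathcal Q$. This is a countable family of 1-Lipschitz functions. Taking $w$ close to $v'$ and letting $n\to\infty$ gives
$$
\mathcal G(v,v')=\sup_{\varphi\in\mathcal F}|\varphi(v)-\varphi(v')|. \tag{1}
$$
Each $\varphi\in\mathcal F$ depends on finitely many coordinates. Hence
$$
y_i^j\rightharpoonup y_i\ \text{ weakly for each } i
\quad\Longrightarrow\quad
\varphi([\![y^j_1,\dots,y^j_Q]\!])\to\varphi([\![y_1,\dots,y_Q]\!]). \tag{2}
$$

### Difference quotients

For $f\in L^p(U;\mathcal Q)$ put
$$
N(f)=\sup_{h\ne0}\frac1{|h|}\Big(\int_{U_h}\mathcal G(f(x+h),f(x))^p\,dx\Big)^{1/p}.
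$$
This is finite if $f$ is Lipschitz. If $N(f)<\infty$ and $\Phi:\mathcal Q\to V$ is Lipschitz, then (S1) gives
$$
\Phi\circ f\in W^{1,p}(U;V),\qquad \|\nabla(\Phi\circ f)\|_p\le m\operatorname{Lip}(\Phi)\,N(f). \tag{3}
$$

## 3. Differentiability and energy

**Lemma 1.** *There are Lipschitz maps $\Phi_1,\Phi_2,\dots:\mathcal Q\to H$ such that every $v\in\mathcal Q$ equals $[\![\Phi_{n_1}(v),\dots,\Phi_{n_Q}(v)]\!]$ for some indices $n_1,\dots,n_Q$ depending on $v$.*

*Proof.* Let $a$ run through a countable dense subset of $H$, $r$ through the positive rationals, and $q$ through $\{1,\dots,Q\}$. Choose a Lipschitz function $\chi_{a,r}$ equal to $1$ on $B(a,r)$ and to $0$ outside $B(a,2r)$. The map $y\mapsto\chi_{a,r}(y)y$ is Lipschitz, and therefore so is
$$
\Phi_{a,r,q}([\![y_1,\dots,y_Q]\!])=\frac1q\sum_i\chi_{a,r}(y_i)\,y_i .
$$
Suppose $y$ occurs in $v$ with multiplicity $q$. Choose $a,r$ so that $y\in B(a,r)$ and $B(a,2r)$ contains no point of $v$ different from $y$. Then $\Phi_{a,r,q}(v)=y$. ∎

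**Lemma 2.** *If $N(f)<\infty$, then $f$ is approximately differentiable a.e., and*
$$
|Df|^2=|\nabla(\xi\circ f)|^2=\sum_{k,i}|\nabla(s_{ki}\circ f)|^2\quad\text{a.e.}, \tag{4}
$$
$$
N(f)\le E(f)^{1/p}\le mN(f). \tag{5}
$$

*Proof.* By Lemma 1, $U$ is covered by countably many measurable sets of the form
$$
S=\{x:f(x)=[\![u_1(x),\dots,u_Q(x)]\!]\},\qquad u_i=\Phi_{n_i}\circ f .
$$
By (3), each $u_i$ lies in $W^{1,p}(U;H)$. Fix one such set $S$. Almost every $x\in S$ is a density point of $S$ at which every $u_i$ has approximate differential $\nabla u_i(x)$. At such a point $f$ is approximately differentiable, and $|Df|^2=\sum_i|\nabla u_i|^2$.

Fix $k$. The set $S$ is covered by finitely many measurable sets on each of which $(s_{ki}\circ f)_i$ is a fixed permutation of $(\langle u_i,e_k\rangle)_i$. By (S3),
$$
\sum_i|\nabla(s_{ki}\circ f)|^2=\sum_i|\nabla\langle u_i,e_k\rangle|^2\quad\text{a.e. on }S .
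$$
Summing over $k$ proves (4). The upper bound in (5) now follows from (3) with $\Phi=\xi$.

For the lower bound, let $\varphi\in\mathcal F$. For $x,z\in S$ we have
$$
|\varphi(f(z))-\varphi(f(x))|^2\le\sum_i|u_i(z)-u_i(x)|^2 .
$$
Comparing approximate differentials at density points of $S$ gives $|\nabla(\varphi\circ f)|\le|Df|$ a.e. on $S$, and hence a.e. on $U$. By (1) and (S2), for each $h$ and a.e. $x\in U_h$,
$$
\mathcal G(f(x+h),f(x))\le|h|\int_0^1|Df|(x+th)\,dt .
$$
Taking $L^p(U_h)$ norms gives $N(f)\le E(f)^{1/p}$. ∎

In particular, $E$ is defined on Lipschitz maps, so the definition of $W$ makes sense. Also, by (4), $|Df|\le\sqrt m\,L$ a.e. on any open set where $f$ is $L$-Lipschitz.

## 4. The Sobolev class and its trace

From now on, $C$ denotes constants depending only on $m,Q,p$.

**Lemma 3.** *Consider finitely many closed cubes of a cubical grid of mesh $\varepsilon$ in $\mathbb R^m$. Every map from their vertices to $\mathcal Q$ extends to a map $F$ on their union such that, on each cube $K$,*
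$$
\operatorname{Lip}(F|_K)\le C\varepsilon^{-1}\operatorname{diam}F(\text{vertices of }K).
$$

*Proof.* We use the maximum norm $\|\cdot\|$ in the domain. We first show that, for a cube $K$ of any dimension $k\ge1$, every $L$-Lipschitz map $b:\partial K\to\mathcal Q$ has a $12Q^{3/2}L$-Lipschitz extension to $K$. We may assume that $K=[-1,1]^k$ and $L>0$. Any two values of $b$ are then within distance $2L$.

Fix one value $[\![y_1,\dots,y_Q]\!]$ of $b$, and let $\Omega\subset H$ be the union of the open balls $B(y_i,5L)$. Each connected component of $\Omega$ has diameter at most $10QL$. Choose one point in each component, and let $c(y)$ be the point chosen in the component of $y$. For $x\in\partial K$ and $0\le t\le1$, let $F(tx)$ be the tuple obtained by applying
$$
y\mapsto(1-t)\,c(y)+ty
$$
to each point of $b(x)$.

Suppose $y$ and $y'$ are paired in an optimal matching of $b(x)$ with $b(x')$. Then $y$ is within $2L$ of some $y_i$, and $|y-y'|\le2L$. Both points thus lie in $B(y_i,5L)$, so $c(y)=c(y')$. It follows that $F(0)$ is well defined and that
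$$
\mathcal G(F(tx),F(tx'))\le Lt\|x-x'\| .
$$
The bound on the components gives
$$
\mathcal G(F(tx'),F(t'x'))\le10Q^{3/2}L\,|t-t'| .
$$
Finally, for unit vectors $x,x'$ in any norm and $t,t'\ge0$,
$$
|t-t'|\le\|tx-t'x'\|,\qquad t\|x-x'\|\le2\|tx-t'x'\|. \tag{6}
$$
Together these inequalities prove the claim.

Now extend the vertex values to the edges of the grid, then to the 2-faces, and so on, treating each face once. If $K$ is a face of dimension at least two, any $x,x'\in\partial K$ can be joined by at most three segments, each lying in a facet of $K$ and having length at most $\|x-x'\|$. So the Lipschitz constant on $\partial K$ is at most three times the largest constant on a facet. Each of the $m$ steps therefore costs at most a factor $36Q^{3/2}$. ∎

**Lemma 4.** *A map $f\in L^p(U;\mathcal Q)$ belongs to $W$ if and only if $N(f)<\infty$.*

*Proof.* If $(f_j)$ is admissible for $f$, then $N(f)\le\liminf_jN(f_j)$, which is finite by (5).

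Conversely, let $M=N(f)<\infty$ and fix a Borel representative of $f$. Let $\varepsilon>0$ be so small that $\lambda=1-2\sqrt m\,\varepsilon\ge\frac12$. Write $K_z=z+[0,\varepsilon]^m$. If $K_z\subset U$, put
$$
\omega(z)=\operatorname{diam}f(\text{vertices of }K_z),\qquad
\psi(z)=\omega(z)^p+\varepsilon^{-m}\int_{K_z}\mathcal G(f(x),f(z))^p\,dx .
$$
Otherwise put $\psi(z)=0$. Since $\omega(z)\le\sum_{\nu\in\{0,1\}^m}\mathcal G(f(z+\varepsilon\nu),f(z))$, the definition of $N$ and Fubini's theorem give $\int\psi\le C\varepsilon^pM^p$. Averaging over translates of $\varepsilon\mathbb Z^m$, we find a translate $\Gamma$ with
$$
\varepsilon^m\sum_{z\in\Gamma}\psi(z)\le C\varepsilon^pM^p. \tag{7}
$$

The cubes $K_z\subset U$ with $z\in\Gamma$ cover $\lambda\overline U$. Apply Lemma 3 to the values of $f$ at their vertices. The resulting map $F$ is Lipschitz on each of these finitely many cubes, hence on the convex set $\lambda\overline U$. Moreover,
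$$
\operatorname{Lip}(F|_{K_z})\le C\omega(z)/\varepsilon,\qquad
\mathcal G(F(x),f(x))\le C\omega(z)+\mathcal G(f(z),f(x))\quad(x\in K_z).
$$
Let $\pi$ be the nearest-point projection of $\mathbb R^m$ onto $\overline U$, and put $f_\varepsilon(x)=F(\lambda\pi(x))$. This map is Lipschitz on $\mathbb R^m$. Summing the last two estimates over the cubes and using (7), we get
$$
E(f_\varepsilon)\le CM^p,\qquad d_p\big(f_\varepsilon,f(\lambda\,\cdot)\big)\le C\varepsilon M .
$$
Finally, $d_p(f(\lambda\,\cdot),f)\to0$ as $\lambda\to1$. For maps with finitely many values this is the continuity of dilations on indicator functions, and such maps are dense in $L^p(U;\mathcal Q)$. Letting $\varepsilon\to0$ gives an admissible sequence for $f$. ∎

By Lemmas 2 and 4, every $f\in W$ is approximately differentiable a.e., has finite energy, and satisfies (3)–(5).

**Lemma 5.** *The trace of $f\in W$ is well defined, and $\varphi\circ\mathcal Tf=\operatorname{tr}(\varphi\circ f)$ for every Lipschitz $\varphi:\mathcal Q\to\mathbb R$.*

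*Proof.* Let $(f_j)$ be admissible for $f$. By the triangle inequality and (S1), the real Lipschitz functions $\mathcal G(f_j,f_l)$ have gradients of $L^p$ norm at most $m(N(f_j)+N(f_l))$. This is bounded, by (5). These functions tend to $0$ in $L^p(U)$ as $j,l\to\infty$, hence also in $L^p(\partial U)$ by (S4). So $f_j|_{\partial U}$ is Cauchy and converges to some $\gamma\in L^p(\partial U;\mathcal Q)$.

Applying (S4) to $\varphi\circ f_j-\varphi\circ f$ gives $\varphi\circ\gamma=\operatorname{tr}(\varphi\circ f)$. By (1), these identities for $\varphi\in\mathcal F$ determine $\gamma$ a.e., independently of the sequence. ∎

## 5. Proof of the theorem

**A competitor exists.** Suppose $g$ is Lipschitz. For $|x|=1$ and $t\ge0$, let $f_0(tx)$ be obtained by multiplying each point of $g(x)$ by $t$. By (6), $f_0$ is Lipschitz on $\mathbb R^m$, with constant at most $2\operatorname{Lip}g+\max|g|$. Thus $f_0\in W$ and $\mathcal Tf_0=g$. In the more general case a competitor exists by hypothesis.

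**Construction of the limit.** Let $(f_j)$ be a minimizing sequence. By (5), $M=\sup_jN(f_j)<\infty$. The functions $|f_j|$ have gradients bounded in $L^p$ by (3), and they all have trace $|g|$ by Lemma 5. By (S4) they are bounded in $L^p(U)$. Together with (3), this shows that $(\varphi\circ f_j)$ is bounded in $W^{1,p}(U)$ for every Lipschitz $\varphi:\mathcal Q\to\mathbb R$.

By Rellich's theorem and a diagonal argument, we may assume that $|f_j|$ and all the $\varphi\circ f_j$, $\varphi\in\mathcal F$, converge in $L^p(U)$ and at every point of a set $U'$ of full measure.

Fix $x\in U'$, and number the $Q$ points of each $f_j(x)$ arbitrarily. They stay bounded in $H$, so they converge weakly along a subsequence, which may depend on $x$. Let $f(x)$ be the tuple of their limits. By (2), and because the full scalar sequences converge,
$$
\varphi(f(x))=\lim_{j\to\infty}\varphi(f_j(x))\qquad(x\in U',\ \varphi\in\mathcal F). \tag{8}
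$$

**The limit belongs to $W$.** By (1) and (8), the function $\mathcal G(f,v)$ is measurable for each $v\in\mathcal Q$. Since $\mathcal Q$ is separable, $f$ is measurable. The same two formulas give, for $x,x'\in U'$,
$$
|f(x)|\le\liminf_j|f_j(x)|,\qquad
\mathcal G(f(x),f(x'))\le\liminf_j\mathcal G(f_j(x),f_j(x')).
$$
By Fatou's lemma, $f\in L^p(U;\mathcal Q)$ and $N(f)\le M$. Lemma 4 gives $f\in W$.

**Its trace is $g$.** For $\varphi\in\mathcal F$, the sequence $\varphi\circ f_j$ is bounded in $W^{1,p}(U)$ and converges to $\varphi\circ f$ in $L^p(U)$. By Lemma 5 and (S4),
$$
\varphi\circ\mathcal Tf=\operatorname{tr}(\varphi\circ f)=\lim_j\operatorname{tr}(\varphi\circ f_j)=\varphi\circ g .
$$
By (1), $\mathcal Tf=g$.

**It minimizes the energy.** Since $s_{ki}\in\mathcal F$, the same boundedness and convergence give $\nabla(s_{ki}\circ f_j)\rightharpoonup\nabla(s_{ki}\circ f)$ weakly in $L^p$. For every $n$, weak lower semicontinuity of the norm of $L^p(U;\mathbb R^{nQm})$ and (4) yield
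$$
\int_U\Big(\sum_{k\le n}\sum_{i\le Q}|\nabla(s_{ki}\circ f)|^2\Big)^{p/2}\le\liminf_jE(f_j).
$$
Let $n\to\infty$. By monotone convergence and (4), $E(f)\le\liminf_jE(f_j)$. Thus $f$ is a minimizer. ∎

**Remark.** In [BDG, §4.4] the norm of a linear map $L$ may be taken to be $(\sum_l|Lb_l|^2)^{1/2}$ for any fixed basis $b_1,\dots,b_m$ of $\mathbb R^m$. The proof covers this choice too. The resulting energy is comparable to $E$, so $W$ and $\mathcal T$ are unchanged and (5) holds up to constants. The proof of (4) and the last step above apply word for word when gradients are measured in that norm.
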